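\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{eg}[df]{Example}
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}
\numberwithin{equation}{section}
\newcommand{\V}{\mathbb V}\newcommand{\W}{\mathbb W}
\newcommand{\X}{\mathbb X}\newcommand{\Y}{\mathbb Y}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathbf 1}\newcommand{\im}{\mathbf i}
\newcommand{\Co}{\complement}\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bk}[1]{\langle #1\rangle}

\title{A Triangle Inequality for the Fusion Products of\\ Unitary Vertex Operator Algebra Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
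\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $\V$ be a unitary strongly rational vertex operator algebra (VOA), and let $h(\W)$ be the lowest conformal weight of a module $\W$. The tensor category of $\V$ determines conformal weights only modulo $1$. We show that the positivity of fusion products constrains their actual values. The main theorem is an $n$-module inequality that strengthens the Lang--Schroeder--Sturm inequality for spaces of nonnegative curvature. It implies
$\sqrt{h(\X\boxtimes\Y)}\le\sqrt{h(\X)}+\sqrt{h(\Y)}$.
For nontrivial irreducible modules, equality forces both weights to come entirely from one $U(1)$-current. If $h(\X)\le 1/2$, we prove a sharp bound on $h(\X\boxtimes\Y)-h(\X)-h(\Y)$ in terms of charges. As applications: (1) the module category of $\V$ is generated by the irreducible modules of weight at most $c/4$, where $c$ is the central charge, and the constant $1/4$ is optimal; (2) the twisted conformal weights of a unitary holomorphic VOA define a metric on each finite abelian group of unitary automorphisms.
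\end{abstract}

\section{Introduction}

Throughout, $\V$ is a unitary VOA which is strongly rational, that is, of CFT-type, self-dual, $C_2$-cofinite and rational. Its modules form a modular tensor category $\Mod(\V)$ \cite{Hua08}. Gui \cite{Gui19} defined a canonical Hermitian form on the fusion product of two unitary modules, and showed that the category is unitary when these forms are positive. In \cite{Gui23} he identified this condition with the reflection positivity of a sewn conformal block, and verified it for irreducible unitarizable fusion products. The general case has now been settled in \cite{OAI26}: every such $\V$ is \textbf{completely unitary}. See also \cite{DRXZ26}.

One can therefore ask what this positivity says about $\V$ beyond its tensor category. The most basic data that the category forgets are the integer parts of the conformal weights. For a nonzero module $\W$, let $h(\W)$ be the smallest eigenvalue of $L_0$ on $\W$. For a lattice VOA $V_L$, the irreducible modules are points of the flat torus $(L\otimes\R)/L$. Fusion is addition, and $\sqrt{2h}$ is the distance to the origin. Our purpose is to show that much of this geometry persists for every $\V$.

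The main result (Thm.~\ref{main}) is that all nonzero modules $\W_1,\dots,\W_n$ satisfy
\begin{align}\label{A}
2h(\W_1\boxtimes\cdots\boxtimes\W_n)\le\sum_{i,j=1}^n\big(h(\W_i)+h(\W_j)-h(\W_i\boxtimes\W_j')\big).
\end{align}
Read $h(\X\boxtimes\Y')$ as a squared distance from $\X$ to $\Y$. Then the nonnegativity of the right side is the Lang--Schroeder--Sturm inequality \cite{LS97,Stu99} based at the vacuum. Among geodesic spaces, that inequality characterizes nonnegative curvature. From \eqref{A} we deduce the \textbf{triangle inequality}
\begin{align}\label{B}
\sqrt{h(\X\boxtimes\Y)}\le\sqrt{h(\X)}+\sqrt{h(\Y)}.
\end{align}
It is rigid. If equality holds for irreducible $\X,\Y\not\simeq\V$, then some unit current acts on their lowest weight spaces by $\sqrt{2h(\X)}$ and $\sqrt{2h(\Y)}$, as in a lattice VOA (Thm.~\ref{equality}).

For light modules we prove more. Let $\mu(x)\in\V(1)$ be the expected charge of a unit lowest weight vector $x$ (Def.~\ref{charge}). If $\X,\Y$ are irreducible and $h(\X)\le1/2$, then all such vectors $x\in\X$, $y\in\Y$ satisfy
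\begin{align}\label{C}
h(\X\boxtimes\Y)\le h(\X)+h(\Y)+\bk{\mu(x)|\mu(y)}
\end{align}
(Thm.~\ref{light}). So a light module cannot repel another module unless $\V$ has an abelian current.

The central charge $c$ enters when these results are applied to orbifolds. Every irreducible $\W$ occurs in a product $\X\boxtimes\Y$ of irreducibles with
\begin{align}\label{D}
h(\X)+h(\Y)\le\frac{h(\W)}2+\frac c8 .
\end{align}
Hence $\Mod(\V)$ is generated by the modules of weight at most $c/4$ (Thm.~\ref{halving}). Each of \eqref{A}--\eqref{D} is attained in nontrivial examples.

The proof of \eqref{A} has a simple picture. Complete unitarity gives the conformal blocks on the sphere a single-valued norm, whose logarithm is plurisubharmonic. Split the marked points into two clusters, and translate one cluster across the other. Each collision of two points forces an order of vanishing, which is read off from their fusion product. The decay at large separation is read off from the fusion product of a whole cluster. The maximum principle compares the two.

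Relating local exponents through a global degree is an old idea. It underlies Vafa's congruences \cite{Vaf88}, the Wronskian method of Mathur--Mukhi--Sen \cite{MMS89}, and Fakhruddin's degree formulas \cite{Fak12}. These involve sums over all fusion channels. Unitarity lets us isolate the lightest channel, by the mechanism that makes unitary parabolic bundles semistable \cite{MS80}. The proof of \eqref{C} uses Beurling's extremal function \cite{Vaa85}, which was applied to the modular bootstrap in \cite{MP20}. Inequalities in a similar spirit, for cusps of line defects, appear in \cite{LMW26}. We are not aware of an earlier statement of \eqref{A}--\eqref{D} for general $\V$.

Two problems remain open. We expect \eqref{C} to hold for all weights, which would make $h$ subadditive whenever $\V(1)=0$. We prove this subadditivity only when one of the modules is self-dual or has weight at most $1/2$. Also, we assume throughout that $\V$ is unitary. We do not settle whether every holomorphic VOA is unitary, a question recorded in \cite{CC26}.

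\subsection*{Notations}

We follow \cite{Gui23}. Modules are nonzero finite direct sums of irreducible ordinary modules. Inner products $\bk{\cdot|\cdot}$ are antilinear in the second variable. The contragredient of $\W$ is $\W'$, and $\Co w=\bk{\cdot|w}\in\W'$. The $L_0$-eigenspace of weight $h(\W)$ is $\W^\tp$. We set
\begin{align*}
a(\X,\Y)=h(\X\boxtimes\Y)-h(\X)-h(\Y).
\end{align*}

\section{Unitary modules and their lowest weight vectors}

\subsection{Complete unitarity}

\begin{thm}[{\cite[Thm.~1.1]{OAI26}, \cite{Gui19}}]\label{cu}
Every $\V$-module is unitarizable, and the unitary modules form a unitary modular tensor category. For unitary $\X,\Y$, the inner product of $\X\boxtimes\Y$ satisfies
\begin{align}\label{transport}
Y_\Y\big(\Gamma_\X(x',z'-z)x,z\big)=\Pi^\dagger(x',z')\,\Pi(x,z)\qquad(0<z'-z<z<z')
\end{align}
for $x\in\X$ and $x'\in\X'$. Here $\Pi$ is the canonical intertwining operator of type $\binom{\X\boxtimes\Y}{\X\ \Y}$, $\Pi^\dagger$ is its adjoint, and $\Gamma_\X$ is the annihilation operator, of type $\binom{\V}{\X'\,\X}$.
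\end{thm}

Relation \eqref{transport} is the algebraic positivity of \cite{Gui23}. From now on all modules are unitary. Their weights are nonnegative, and are rational by \cite{DLM00}. Since $\V\subset\W\boxtimes\W'$ and $h(\W')=h(\W)$, we have
\begin{align}\label{basic}
a(\W,\W')=-2h(\W),\qquad a(\X,\Y')=a(\Y,\X').
\end{align}

\subsection{Charges}

Let $\mathfrak k\subset\V(1)$ be the real subspace of \textbf{Hermitian currents}, those $J$ whose modes satisfy $J_n^\dagger=J_{-n}$. It spans $\V(1)$ over $\C$. The two-point function of $J,K\in\mathfrak k$ is $\bk{J|K}(z-w)^{-2}$.

\begin{df}\label{charge}
Let $\X$ be irreducible and let $x\in\X^\tp$ be a unit vector. Its \textbf{charge} $\mu(x)\in\mathfrak k$ is defined by $\bk{\mu(x)|J}=\bk{J_0x|x}$ for all $J\in\mathfrak k$.
\end{df}

\begin{lm}\label{bps}
For $J\in\mathfrak k$ we have $\|J_0x\|\le\sqrt{2h(\X)}\,\|J\|$. In particular, $\|\mu(x)\|^2\le2h(\X)$.
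\end{lm}

\begin{proof}
The commutation relations give $\|L_{-1}x\|^2=2h(\X)$ and $J_1L_{-1}x=J_0x$. They also give $\|J_{-1}u\|=\|J\|\,\|u\|$ for $u\in\X^\tp$. Hence
\[
\|J_0x\|^2=\bk{L_{-1}x|J_{-1}J_0x}\le\sqrt{2h(\X)}\,\|J\|\,\|J_0x\|.
\]
For the second claim take $J=\mu(x)$.
\end{proof}

The intertwining operators of type $\binom{\V}{\X\,\X'}$ form a line. Choose $\mathcal Y$ in it so that the vacuum coefficient of $\mathcal Y(u,t)u'$ is $t^{-2h(\X)}\bk{u,u'}$ for lowest weight vectors $u,u'$. Write
\begin{align*}
\mathcal Y(x,t)\Co x=t^{-2h(\X)}\,\Omega_x(t),\qquad\Omega_x(t)=\sum_{n\ge0}v_nt^n,\quad v_n\in\V(n).
\end{align*}

\begin{lm}\label{omega}
We have $v_0=\id$, $v_1=\mu(x)$ and $\Omega_{\Co x}(t)=e^{tL_{-1}}\Omega_x(-t)$. In particular, $\mu(\Co x)=-\mu(x)$.
\end{lm}

\begin{proof}
The first equality is the normalization. For $J\in\mathfrak k$, the commutator formula gives $J_1\mathcal Y(x,t)\Co x=t\,\mathcal Y(J_0x,t)\Co x$. Comparing vacuum coefficients yields $\bk{v_1|J}=\bk{J_0x|x}$. By skew-symmetry, $\Omega_{\Co x}(t)$ is a constant multiple of $e^{tL_{-1}}\Omega_x(-t)$, and both have constant term $\id$.
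\end{proof}

\section{The norm of conformal blocks on the sphere}

Fix modules $\W_1,\dots,\W_N$ and put $h_i=h(\W_i)$. For a nonempty $I\subset\{1,\dots,N\}$, let $\W_I$ be the fusion product of the $\W_i$ with $i\in I$. Let $\mathrm{Conf}_N$ be the space of $N$-tuples of distinct points of $\C$.

A \textbf{flat block} is a multivalued holomorphic family $\phi_z$, $z\in\mathrm{Conf}_N$, of conformal blocks for $(\mathbb P^1;z_\bullet;\zeta-z_\bullet)$ and $\W_\bullet$, such that $\partial_{z_i}\phi_z=\phi_z\circ L_{-1}^{(i)}$. Here $\zeta$ is the standard coordinate, and $L_{-1}^{(i)}$ acts on $\W_i$. We use two facts from the construction of the braided structure on $\Mod(\V)$ \cite{Hua05,Hua08}. See also \cite[Part I, Sec.~2]{Gui19} and \cite{Gui20}.

\begin{itemize}
\item[(B1)] The flat blocks form a vector space isomorphic to $\mathrm{Hom}_\V(\W_1\boxtimes\cdots\boxtimes\W_N,\V)$. Their monodromy is the action of the pure braid group defined by the braiding.
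\item[(B2)] Write $z_i=p+\varepsilon\xi_i$ for $i\in I$. Assume that the $\xi_i$ are distinct, and that $p$ and the $z_j$ with $j\notin I$ are distinct. For small $\varepsilon$, every flat block is a finite sum of sewn blocks. On homogeneous vectors $w_1,\dots,w_N$ it is a series
\[
\sum_sf_s\big(p,\xi,(z_j)_{j\notin I}\big)\,\varepsilon^{\,s-\sum_{i\in I}\mathrm{wt}\,w_i},
\]
where $s$ runs over the weights of $\W_I$. The series converges absolutely and locally uniformly. Conversely, sewing flat blocks in this way produces flat blocks.
\end{itemize}

By (B1) and Thm.~\ref{cu}, the flat blocks carry an inner product invariant under monodromy. Let $\phi^1,\dots,\phi^r$ be an orthonormal basis.

\begin{df}
Given $x_i\in\W_i^\tp$, the \textbf{norm function} of $x_\bullet=x_1\otimes\cdots\otimes x_N$ is
\[
H(z)=\sum_{k=1}^r|\phi^k_z(x_\bullet)|^2 .
\]
\end{df}

\begin{pp}\label{norm}
The norm function has the following properties.
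\begin{enumerate}
\item[(a)] $H$ is single-valued on $\mathrm{Conf}_N$. Its logarithm is plurisubharmonic or identically $-\infty$.
\item[(b)] $H(z)=H(\gamma z)\prod_i|\gamma'(z_i)|^{2h_i}$ for every M\"obius map $\gamma$ with all $\gamma(z_i)\ne\infty$.
\item[(c)] In the setting of (B2), $H=O\big(|\varepsilon|^{2h(\W_I)-2\sum_{i\in I}h_i}\big)$ as $\varepsilon\to0$, locally uniformly in the other variables.
\end{enumerate}
\end{pp}

\begin{proof}
(a) Monodromy changes the basis $\phi^k$ by a unitary matrix, so it preserves $H$. Locally, $H$ is a sum of squared moduli of holomorphic functions.

(b) Conformal blocks are annihilated by the global vector fields of $\mathbb P^1$, and $L_1x_i=0$. Thus
\[
\sum_i\big(z_i^{m+1}\partial_{z_i}+(m+1)h_iz_i^m\big)\phi_z(x_\bullet)=0\qquad(m=-1,0,1).
\]
So the right side of (b) is locally constant in $\gamma$. The allowed $\gamma$ form the complement of a complex hypersurface in $\mathrm{PSL}_2(\C)$, which is connected.

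(c) By (a) we may use any branch with bounded $\arg\varepsilon$. Every $s$ in (B2) is at least $h(\W_I)$.
\end{proof}

\begin{eg}\label{paired}
Let $\X_1,\dots,\X_n$ be irreducible, with unit vectors $x_i\in\X_i^\tp$. Place $x_i$ at $z_i$ and $\Co x_i$ at $w_i$. Sew each of these pairs to the $n$-point function of $\V$. This gives a flat block whose value, for small $|z_i-w_i|$, is
\begin{gather*}
\prod_i(z_i-w_i)^{-2h(\X_i)}\cdot\Psi(z,w),\\
\Psi(z,w)=\big\langle Y(\Omega_{x_1}(z_1-w_1),w_1)\cdots Y(\Omega_{x_n}(z_n-w_n),w_n)\id\,\big|\,\id\big\rangle .
\end{gather*}
Vectors of positive weight have zero one-point function. So Lem.~\ref{omega} shows that, when $z_i=w_i+t$ for all $i$,
\begin{align}\label{Psi}
\Psi=1+t^2\sum_{i<j}\frac{\bk{\mu(x_i)|\mu(x_j)}}{(w_i-w_j)^2}+O(t^3).
\end{align}
In particular, the norm function of these $2n$ vectors is not identically zero.
\end{eg}

\section{The cluster inequality}

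We keep the notation of the previous section.

\begin{thm}\label{cluster}
Assume $H\not\equiv0$. Let $\{1,\dots,N\}=I\sqcup I^c$ with both parts nonempty, and put $a_{ij}=a(\W_i,\W_j)$. Then
\begin{align}\label{clusterineq}
2h(\W_I)+\sum_{i\in I,\,j\in I^c}a_{ij}\le0 .
\end{align}
If equality holds, then every flat block $\phi$ satisfies
\begin{align}\label{ode}
\Big(\sum_{i\in I}\partial_{z_i}\Big)\Big(\phi_z(x_\bullet)\prod_{i\in I,\,j\in I^c}(z_i-z_j)^{-a_{ij}}\Big)=0 .
\end{align}
\end{thm}

\begin{proof}
Choose $z\in\mathrm{Conf}_N$ such that $H(z)>0$, all $z_j\ne0$, and the numbers $R_{ij}=z_j-z_i$ with $i\in I$, $j\in I^c$ are distinct. Such $z$ form a dense open set. Let $z(R)$ be obtained from $z$ by adding $R$ to each $z_i$ with $i\in I$. By Prop.~\ref{norm}(a), the function
\[
u(R)=\log H(z(R))-2\sum_{i\in I,\,j\in I^c}a_{ij}\log|R-R_{ij}|
\]
is subharmonic on $\C\setminus\{R_{ij}\}$, and $u(0)>-\infty$.

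Step 1. As $R\to R_{ij}$, only the $i$-th and $j$-th points collide. Prop.~\ref{norm}(c) for the subset $\{i,j\}$ gives $H(z(R))=O(|R-R_{ij}|^{2a_{ij}})$. So $u$ is bounded above near each $R_{ij}$. It therefore extends to a subharmonic function on $\C$.

Step 2. Let $R\to\infty$ and apply $\gamma(\zeta)=1/\zeta$. The points indexed by $I^c$ go to the fixed nonzero points $1/z_j$. The others go to
\[
\frac1{z_i+R}=p+\varepsilon\xi_i,\qquad p=\frac1R,\quad\varepsilon=\frac1{R^2},\quad\xi_i=-\frac{z_iR}{z_i+R}.
\]
Here $p\to0$ and $\xi_i\to-z_i$. Put $s=\sum_{i\in I}h_i$. Parts (b) and (c) of Prop.~\ref{norm} give
\[
H(z(R))=O\big(|R|^{-4s}\cdot|R|^{-4h(\W_I)+4s}\big)=O\big(|R|^{-4h(\W_I)}\big).
\]
Let $\delta$ be the left side of \eqref{clusterineq}. We have shown that $u(R)\le-2\delta\log|R|+O(1)$ as $R\to\infty$.

Step 3. If $\delta>0$, the maximum principle gives $u\equiv-\infty$, which is false. This proves \eqref{clusterineq}.

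If $\delta=0$, then $u$ is subharmonic and bounded above on $\C$, hence constant. Locally $e^u=\sum_k|f_k|^2$, where $f_k(R)=\phi^k_{z(R)}(x_\bullet)\prod(R-R_{ij})^{-a_{ij}}$ is holomorphic. Applying $\partial_R\partial_{\bar R}$ gives $\sum_k|f_k'|^2=0$. So \eqref{ode} holds on a dense set of configurations, and hence everywhere.
\end{proof}

\begin{thm}\label{main}
Inequality \eqref{A} holds for all modules $\W_1,\dots,\W_n$. Moreover, for all real $\lambda_1,\dots,\lambda_n\ge0$,
\begin{align}\label{lss}
\sum_{i,j=1}^n\lambda_i\lambda_j\big(h(\W_i)+h(\W_j)-h(\W_i\boxtimes\W_j')\big)\ge0 .
\end{align}
\end{thm}

\begin{proof}
Choose an irreducible summand $\X_i\subset\W_i$ with $h(\X_i)=h(\W_i)$, and a unit vector $x_i\in\X_i^\tp$. Consider the $2n$ modules $\W_1,\dots,\W_n,\W_1',\dots,\W_n'$ with the vectors $x_i$ and $\Co x_i$. The block of Exp.~\ref{paired}, extended by zero on the other summands, shows that $H\not\equiv0$. Thm.~\ref{cluster} with $I=\{1,\dots,n\}$ is then \eqref{A}.

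For positive integers $\lambda_i$, apply \eqref{A} to the list in which $\W_i$ occurs $\lambda_i$ times. The left side is nonnegative, so \eqref{lss} holds. The general case follows by homogeneity and continuity.
\end{proof}

The case $n=2$ is a parallelogram inequality.

\begin{co}\label{par}
For all modules $\X,\Y$,
\[
h(\X\boxtimes\Y)+h(\X\boxtimes\Y')\le2h(\X)+2h(\Y).
\]
In particular, $h(\X\boxtimes\Y)\le h(\X)+h(\Y)$ if $\Y\simeq\Y'$.
\end{co}

\begin{rem}
Unitarity cannot be dropped. The nontrivial Lee--Yang module $\X$ is self-dual and has $h(\X\boxtimes\X)=h(\X)=-1/5$, which violates Cor.~\ref{par}.
\end{rem}

\section{The triangle inequality and its case of equality}

\begin{thm}\label{triangle}
For all modules $\W_1,\dots,\W_n$,
\[
\sqrt{h(\W_1\boxtimes\cdots\boxtimes\W_n)}\le\sqrt{h(\W_1)}+\cdots+\sqrt{h(\W_n)}.
\]
\end{thm}

\begin{proof}
By \eqref{basic}, inequality \eqref{lss} for the pair $\X,\Y'$ reads
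\begin{align}\label{quadratic}
\lambda_1^2h(\X)+\lambda_2^2h(\Y)-\lambda_1\lambda_2\,a(\X,\Y)\ge0\qquad(\lambda_1,\lambda_2\ge0).
\end{align}
Therefore $a(\X,\Y)\le2\sqrt{h(\X)h(\Y)}$, which is \eqref{B}. Now use induction on $n$.
\end{proof}

\begin{eg}
The lattice VOA of $\sqrt{2k}\,\mathbb Z$ has irreducible modules $\X_m$, $m\in\mathbb Z/2k$. They satisfy $\X_m\boxtimes\X_l\simeq\X_{m+l}$, and $h(\X_m)=m^2/4k$ for $|m|\le k$. So \eqref{A} and Thm.~\ref{triangle} are equalities for $\X_{m_1},\dots,\X_{m_n}$ when $m_i\ge0$ and $\sum m_i\le k$.

The triangle inequality concerns only the lightest summand of a fusion product. In the Ising model, the square of the module of weight $1/16$ also contains the module of weight $1/2$.
\end{eg}

\begin{thm}\label{equality}
Let $\X,\Y$ be irreducible and not isomorphic to $\V$. Assume that equality holds in \eqref{B}. Then there is $J\in\mathfrak k$ with $\|J\|=1$ such that $J_0$ acts on $\X^\tp$ as $\sqrt{2h(\X)}$ and on $\Y^\tp$ as $\sqrt{2h(\Y)}$.
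\end{thm}

\begin{proof}
Both weights are positive \cite[Sec.~4.1]{Gui23}, and $a(\X,\Y)=2\sqrt{h(\X)h(\Y)}$ is rational. So there are positive integers $m,l$ with $m\sqrt{h(\X)}=l\sqrt{h(\Y)}$. Fix unit vectors $x\in\X^\tp$ and $y\in\Y^\tp$. Let $(\X_i,x_i)_{1\le i\le n}$ consist of $m$ copies of $(\X,x)$ followed by $l$ copies of $(\Y',\Co y)$.

Put $b_{ij}=a(\X_i,\X_j')$. By \eqref{basic}, $b_{ij}=b_{ji}$ and $b_{ii}=-2h(\X_i)$. Moreover,
\[
\sum_{i,j}b_{ij}=-2\big(m\sqrt{h(\X)}-l\sqrt{h(\Y)}\big)^2=0 .
\]
Weights are nonnegative, so \eqref{clusterineq} is an equality for the two clusters $(x_i)$ and $(\Co x_i)$.

Apply \eqref{ode} to the block of Exp.~\ref{paired}, with $z_i=w_i+t$. The factors with $i=j$ cancel the prefactor of $\Psi$. Pairing the factors indexed by $(i,j)$ and $(j,i)$, we find that
\[
\Psi\cdot\prod_{i<j}\Big(1-\frac{t^2}{(w_i-w_j)^2}\Big)^{-b_{ij}}
\]
is independent of $t$. By \eqref{Psi}, its coefficient of $t^2$ gives
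\[
\sum_{i<j}\frac{\bk{\mu(x_i)|\mu(x_j)}+b_{ij}}{(w_i-w_j)^2}=0 .
\]
The functions $(w_i-w_j)^{-2}$ are linearly independent, so each numerator vanishes. Take $i=1$ and $j=n$, and use $\mu(\Co y)=-\mu(y)$. Then
\[
\bk{\mu(x)|\mu(y)}=a(\X,\Y)=\sqrt{2h(\X)}\sqrt{2h(\Y)}.
\]
By Lem.~\ref{bps} and Cauchy--Schwarz, there is a unit vector $J\in\mathfrak k$ with $\mu(x)=\sqrt{2h(\X)}\,J$ and $\mu(y)=\sqrt{2h(\Y)}\,J$. The first formula shows that $J$ does not depend on $y$, and the second that it does not depend on $x$.

Finally, $\bk{J_0x|x}=\sqrt{2h(\X)}\ge\|J_0x\|$. This forces $J_0x=\sqrt{2h(\X)}\,x$. The same argument applies to $y$.
\end{proof}

\section{Modules of weight at most $1/2$}

So far we have used the unitarity of the braiding. In this section we use the positivity relation \eqref{transport} itself.

\begin{thm}\label{light}
Let $\X,\Y$ be irreducible with $h(\X)\le1/2$. Then \eqref{C} holds for all unit vectors $x\in\X^\tp$ and $y\in\Y^\tp$.
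\end{thm}

We first prove an analytic lemma.

\begin{lm}\label{beurling}
Let $g$ be holomorphic on the strip $|\mathrm{Im}\,t|<2\pi$, with $g(0)=1$. Let $\nu_\pm$ be positive measures on $\R$. Assume that $\nu_+$ is supported in $[0,\infty)$, that the support of $\nu_-$ is bounded above, and that on the strip
\[
\pm\frac{g(t)}{1-e^{-t}}=\int e^{-Et}\,d\nu_\pm(E)\qquad(\pm\mathrm{Re}\,t>0).
\]
Then $g'(0)\le0$.
\end{lm}

\begin{proof}
Taking $t=\pm1/T$ shows that $\nu_\pm([-T,T])=O(T)$ as $T\to\infty$. So both measures are tempered. The function
\[
r(t)=\frac{g(t)}{1-e^{-t}}-\frac1t
\]
is holomorphic on the strip, and $r(0)=g'(0)+1/2$. Let $\ell_\pm$ be Lebesgue measure on $\{\pm E>0\}$. Then $\nu_\pm-\ell_\pm$ has Laplace transform $\pm r(t)$ for $\pm\mathrm{Re}\,t>0$.

Call $f$ \emph{admissible} if $f(E)=\int k(\theta)e^{-\im E\theta}d\theta$ with $k\in C_c^\infty(-2\pi,2\pi)$. Letting $\mathrm{Re}\,t\to0$ and using dominated convergence, we get
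\begin{align}\label{boundary}
\int f\,d(\nu_\pm-\ell_\pm)=\pm\int k(\theta)\,r(\im\theta)\,d\theta .
\end{align}
Adding the two identities gives
\begin{align}\label{sumrule}
\int f\,d(\nu_++\nu_-)=\int_\R f(E)\,dE .
\end{align}

Beurling's function $B$ is entire of exponential type $2\pi$ and bounded on $\R$. It satisfies $B\ge\mathrm{sgn}$ on $\R$ and $\int_\R(B-\mathrm{sgn})=1$ \cite{Vaa85}. For $0<\lambda<1$, put $\varphi(E)=(1+B(\lambda E))/2$. Then
\[
\varphi\ge1_{[0,\infty)},\qquad\int_\R(\varphi-1_{[0,\infty)})=\frac1{2\lambda}.
\]
By the Paley--Wiener--Schwartz theorem, the Fourier transform of $\varphi$ is supported in $[-2\pi\lambda,2\pi\lambda]$.

Choose an admissible $\chi\ge0$ with $\chi(0)=1$, and put $\chi_\varepsilon(E)=\chi(\varepsilon E)$. For small $\varepsilon>0$, the product $\varphi\chi_\varepsilon$ is admissible. Positivity, the support of $\nu_+$, and \eqref{sumrule} give
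\[
\int\chi_\varepsilon\,d\nu_+\le\int\varphi\chi_\varepsilon\,d(\nu_++\nu_-)=\int_\R\varphi\chi_\varepsilon\,dE .
\]
Subtract $\int\chi_\varepsilon\,d\ell_+$ and let $\varepsilon\to0$. The left side tends to $r(0)$ by \eqref{boundary}, and the right side tends to $1/(2\lambda)$. Letting $\lambda\to1$ gives $g'(0)+1/2\le1/2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{light}]
Write $h=h(\X)$ and $a=a(\X,\Y)$. For $z$ near $1$, define
\[
G_x(z)=\big\langle Y_\Y(\Omega_x(z-1),1)y\,\big|\,y\big\rangle=\big\langle Y_\Y(\Omega_{\Co x}(1-z),z)y\,\big|\,y\big\rangle .
\]
The two expressions agree by Lem.~\ref{omega}. The first shows that
\[
G_x(1)=1,\qquad G_x'(1)=\bk{\mu(x)|\mu(y)}.
\]
For $v\in\V(n)$ we have $\bk{Y_\Y(v,z)y|y}=z^{-n}\bk{Y_\Y(v,1)y|y}$. So the second expression gives
\begin{align}\label{crossing}
G_x(z)=G_{\Co x}(1/z).
\end{align}

Let $P_s$ be the projection onto weight $s$. Apply \eqref{transport} with $z'=1$ and $x'=\Co x$. Since $L_1x=0$, there is a constant $\kappa$ such that
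\begin{align}\label{positive}
G_x(z)=\kappa\,(1-z)^{2h}\sum_s\|P_s\Pi(x,1)y\|^2\,z^{\,s-h-h(\Y)}
\end{align}
for real $z<1$ near $1$. The series converges for $0<|z|<1$, and its exponents are at least $a$. Letting $z\to1$ shows that $\kappa>0$. The function $G_{\Co x}$ has an expansion of the same kind, with exponents bounded below.

Put $g(t)=e^{at}G_x(e^{-t})$. The four-point function $(1-z)^{-2h}G_x(z)$ continues analytically along every path in $\C\setminus\{0,1\}$, and our branch of $G_x$ is holomorphic at $1$. Hence $g$ is holomorphic on $|\mathrm{Im}\,t|<2\pi$, with $g(0)=1$.

Since $2h\le1$, the Taylor coefficients of $(1-z)^{2h-1}$ are nonnegative. So for $\mathrm{Re}\,t>0$, formula \eqref{positive} expresses $g(t)/(1-e^{-t})$ as the Laplace transform of a positive measure on $[0,\infty)$. For $\mathrm{Re}\,t<0$, formula \eqref{crossing} gives
\[
-\frac{g(t)}{1-e^{-t}}=e^{(a+1)t}\,\frac{G_{\Co x}(e^t)}{1-e^t}.
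\]
By the same argument, this is the Laplace transform of a positive measure with support bounded above. Lem.~\ref{beurling} now yields $a-G_x'(1)=g'(0)\le0$.
\end{proof}

\begin{co}\label{subadd}
Assume that the Lie algebra $\V(1)$ is semisimple or zero. If $\X,\Y$ are irreducible and $h(\X)\le1/2$, then $h(\X\boxtimes\Y)\le h(\X)+h(\Y)$.
\end{co}

\begin{proof}
Every $J_0$ is traceless on $\X^\tp$. So the charges of an orthonormal basis of $\X^\tp$ sum to zero. Given $y$, some basis vector $x$ has $\bk{\mu(x)|\mu(y)}\le0$.
\end{proof}

\begin{eg}
For $\mathfrak{sl}_2$ at level $k$, let $\X$ have spin $1/2$ and let $\Y$ have spin $j\ge1/2$. Then $a(\X,\Y)=-(j+1)/(k+2)$, while the minimum of $\bk{\mu(x)|\mu(y)}$ is $-j/k$. So \eqref{C} is exactly the integrability bound $j\le k/2$. It is an equality for $j=k/2$.
\end{eg}

\section{Application to orbifold VOAs}

\subsection{General results}

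Let $G$ be a finite group of unitary automorphisms of $\V$. Then $\V^G$ is unitary. It is strongly rational by \cite{Miy15,CM16} when $G$ is solvable, and by \cite{Rie26,McR21b} in general. The $G$-twisted modules form a rigid braided $G$-crossed category, with product $\boxtimes_\V$, whose equivariantization is $\Mod(\V^G)$ \cite{McR21a}. If a twisted module $\mathcal B$ is restricted to $\V^G$ and then induced, the result is $\bigoplus_{u\in G}u\cdot\mathcal B$. Therefore, as $\V^G$-modules,
\begin{align}\label{orb}
\mathcal A\boxtimes_{\V^G}\mathcal B\simeq\bigoplus_{u\in G}\mathcal A\boxtimes_\V(u\cdot\mathcal B).
\end{align}

If $\V$ is holomorphic, each $g\in G$ has a unique irreducible twisted module $\V_g$ \cite{DLM00}. Put $\rho(g)=h(\V_g)$.

\begin{thm}
Let $\V$ be holomorphic.
\begin{enumerate}
\item[(a)] For $g,k\in G$ there is $u\in G$ with $\sqrt{\rho(guku^{-1})}\le\sqrt{\rho(g)}+\sqrt{\rho(k)}$.
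\item[(b)] If $G$ is abelian, then $d(g,k)=\sqrt{\rho(gk^{-1})}$ is an invariant metric on $G$. For all $p,g_1,\dots,g_n\in G$ and $\lambda_i\ge0$ it satisfies
\begin{align}\label{metriclss}
\sum_{i,j}\lambda_i\lambda_j\big(d(p,g_i)^2+d(p,g_j)^2-d(g_i,g_j)^2\big)\ge0 .
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{orb}, $h(\V_g\boxtimes_{\V^G}\V_k)=\min_u\rho(guku^{-1})$. So (a) is Thm.~\ref{triangle} for $\V^G$.

In (b), the triangle inequality follows from (a), and symmetry follows from $\V_g'\simeq\V_{g^{-1}}$. If $g\ne1$, then $\V_g$ does not contain the vacuum module of $\V^G$, so $\rho(g)>0$. For \eqref{metriclss}, translate $p$ to the identity and apply \eqref{lss} to the modules $\V_{g_i}$.
\end{proof}

\subsection{Permutation orbifolds and generation by light modules}

We return to a general $\V$, of central charge $c$.

\begin{thm}\label{halving}
For every irreducible $\W$ there are irreducible $\X,\Y$ with $\W\subset\X\boxtimes\Y$ that satisfy \eqref{D}. Consequently, every irreducible module occurs in a fusion product of irreducible modules of weight at most $c/4$.
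\end{thm}

\begin{proof}
Let $G=\mathbb Z/2$ act on $\mathbb D=\V\otimes\V$ by the flip. By \cite{BDM02}, there is an equivalence $T$ from $\V$-modules to flip-twisted $\mathbb D$-modules, and
\[
h(T(\W))=\frac{h(\W)}2+\frac c{16}.
\]
So $T(\V)$ is the only irreducible twisted module of weight $c/16$. It is therefore self-dual and fixed by $G$, up to isomorphism. Cor.~\ref{par} for $\mathbb D^G$, together with \eqref{orb}, gives
\[
h\big(T(\W)\boxtimes_{\mathbb D}T(\V)\big)\le h(T(\W))+h(T(\V))=\frac{h(\W)}2+\frac c8 .
\]
The module on the left is untwisted. So it has an irreducible summand $\X\otimes\Y$ that satisfies \eqref{D}. By Frobenius reciprocity, $T(\W)$ occurs in $(\X\otimes\Y)\boxtimes_{\mathbb D}T(\V)$. This product is $T(\X\boxtimes\Y)$ by \cite{DLXY24}. Hence $\W\subset\X\boxtimes\Y$.

If $h(\W)>c/4$, then \eqref{D} gives $h(\X)+h(\Y)<h(\W)$. Both $\X$ and $\Y$ are then lighter than $\W$. There are finitely many irreducible modules, so the second claim follows by induction on the weight.
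\end{proof}

For $\mathfrak{sl}_2$ at level $1$ we have $c=1$, and the only nontrivial irreducible module has weight $1/4$. So neither the constant $1/8$ in \eqref{D} nor the constant $1/4$ can be lowered.

\section{Application to simple currents}

When one factor is invertible, the upper bounds also give lower bounds.

\begin{thm}
Let $\X$ be a simple current and let $\Y$ be irreducible.
\begin{enumerate}
\item[(a)] $\big|\sqrt{h(\X\boxtimes\Y)}-\sqrt{h(\Y)}\big|\le\sqrt{h(\X)}$.
\item[(b)] If $\V(1)$ is semisimple or zero and $h(\X)\le1/2$, then $|h(\X\boxtimes\Y)-h(\Y)|\le h(\X)$.
\item[(c)] The formula $d(\X_1,\X_2)=\sqrt{h(\X_1\boxtimes\X_2')}$ defines an invariant metric on the group of simple currents, and this metric satisfies \eqref{metriclss}.
\end{enumerate}
\end{thm}

\begin{proof}
The module $\X\boxtimes\Y$ is irreducible, and $\X'\boxtimes(\X\boxtimes\Y)\simeq\Y$. For (a), apply Thm.~\ref{triangle} to the pairs $(\X,\Y)$ and $(\X',\X\boxtimes\Y)$. For (b), apply Cor.~\ref{subadd} to the same pairs. Part (c) follows from (a) and \eqref{lss}, since $\V$ is the only irreducible module of weight $0$.
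\end{proof}

\end{document}
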